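# A short proof of the $k$-in-a-tree theorem for graphs of girth at least $k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derhy, Liu, Picouleau and Trotignon described the graphs of girth at least $k\ge 4$ in which no induced tree contains $k$ given vertices. We give a short, self-contained proof of their theorem, in which the sporadic cases $k=4$ and $k=6$ come from the same argument. The proof yields an algorithm that finds the tree or the obstruction in time $O(nm)$ for every $k$.

## Introduction

The $k$-in-a-tree problem asks whether $k$ given vertices of a graph lie in a common induced tree. Chudnovsky and Seymour [1] solved it for $k=3$, and Lai, Lu and Thorup [4] later found a simpler and faster solution. For $k\geq 4$, a complete answer is known when the girth is at least $k$. The usual obstruction is a cycle of length $k$ with a path hanging from each vertex. For $k=4$ the obstructions are built on a square or on a cube, and for $k=6$ there is an extra one, built on $K_4$.

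This result, with an $O(n^4)$ algorithm, is stated under the heading "The main theorem" in Section 3.4 of Trotignon's habilitation [6]. It is Theorem 5.1 below. The only earlier proof that we know comes in two independent parts: Derhy, Picouleau and Trotignon [3] treat $k=4$, in time $O(nm)$, and Liu and Trotignon [5] treat $k\ge5$, in time $O(n^4)$. Both find a small obstruction and then insert the other vertices one at a time. This takes four attachment lemmas, each with its own case analysis, and those for the square and the cube are long.

We start from the same small obstructions, but we do not grow them. We remove the path leading to one of the given vertices and ask how that vertex can be linked back. If it can only be linked back at the same place, the obstruction is *rigid*, and the decomposition of the graph can be read from connected components. One short lemma on trees settles all questions of rigidity. Applied from two sides of a cycle, it shows that rigidity can fail only if $k$ divides $4$ or $6$.

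### Outline

Section 1 defines the obstructions. Section 2 proves the lemma on trees, and Section 3 applies it to rigidity. Section 4 turns rigidity into a decomposition. Section 5 gives the theorem and the algorithm. No outside result is used.

### Conventions

Throughout, $k\ge4$, the graph $G$ is connected with girth at least $k$, and $X$ is a set of $k$ *terminals* of $G$, that is, vertices of degree one. The terminals may be indexed in any order. We write $n$ and $m$ for the numbers of vertices and edges of $G$.

Subgraphs, and in particular paths and trees, are always induced, and we identify them with their vertex sets. A *covering tree* is a tree of $G$ that contains $X$. A *branch-vertex* of a tree is a vertex of degree at least three in that tree. For a set $A$, we write $N(A)$ for the set of vertices outside $A$ that have a neighbor in $A$. Two disjoint sets are *complete* to each other if all edges between them are present, and *anticomplete* if none is.

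## 1. The structures

A *frame* is a subgraph $K$ of $G$ made of $k$ disjoint *legs* and possibly some other vertices, called *hubs*. The leg $P_i$ is a path of length at least one from a terminal $x_i\in X$ to a vertex $s_i$. The edges of $K$ that are not in legs follow one of three patterns.

- **$k$-structure.** There are no hubs, and the edges are those of the cycle $s_1s_2\dots s_ks_1$.
- **$K_4$-structure** ($k=6$). There are four hubs $a,b,c,d$, and the legs are indexed by the six pairs of hubs. The vertex $s_{ab}$ is adjacent to $a$ and $b$, and likewise for the other pairs.
- **Cubic frame** ($k=4$). There are three hubs $t_1,t_2,t_3$, and $t_j$ is adjacent to $s_i$ exactly when $i\ne j$.

In every frame, $s_i$ has at least two neighbors in $K\setminus P_i$.

A $k$-structure *decomposes* $G$ if each $s_i$ separates $x_i$ from $X\setminus\{x_i\}$ in $G$. A $K_4$-structure *decomposes* $G$ if the same holds and, in addition, each pair of hubs separates the terminal that it indexes from the other five.

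For $k=4$, two more structures describe the whole graph. Both use sets $A_i$, $S_i$ $(1\le i\le4)$ such that

$$x_i\in A_i,\qquad A_i\text{ is connected},\qquad N(A_i)=S_i\ne\emptyset. \tag{$*$}$$

We write $A$, $S$, $T$ for the unions of the sets $A_i$, $S_i$, $T_i$. Parts of a partition may be empty.

The graph $G$ is a **square structure** if $V(G)$ has a partition into sets $A_i,S_i$ $(1\le i\le 4)$ and $R$ such that $(*)$ holds and each $S_i$ is stable, complete to $S_{i+1}$ and anticomplete to $S_{i+2}$, with subscripts modulo $4$. Note that $(*)$ implies $N(R)\subseteq S$.

The graph $G$ is a **cubic structure** if $V(G)$ has a partition into sets $A_i,B_i,S_i,T_i$ $(1\le i\le4)$ and $R$ such that $(*)$ holds and:

- $S$ and $T$ are stable, and at most one $T_i$ is empty;
- each $T_i$ is complete to $S\setminus S_i$ and anticomplete to $S_i$;
- $N(B_i)\subseteq S_i\cup(T\setminus T_i)$ for each $i$, and $N(R)\subseteq T$.

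These are the definitions of [6], where $T_i$ is called $S_{i+4}$. The cubic frame is the smallest kind of cubic structure, and appears in that role in [3].

## 2. Linking a terminal to a tree

The next two lemmas are essentially Lemmas 2.3 and 2.2 of [5]. There, the second is proved by cases and the first is deduced from it. We go in the opposite direction. Our starting point is a minimality argument that is set as an exercise in [6, Section 3.4] for girth greater than $k$, a case solved by Derhy and Picouleau [2].

**Lemma 2.1.** *Every connected subgraph of $G$ that contains $X$ contains a covering tree or a $k$-structure. One of these can be found in time $O(nm)$.*

PROOF — Scan the vertices outside $X$ once, and delete each one whose removal leaves $X$ in a single component. This takes time $O(nm)$ and leaves a minimal connected subgraph $H$ containing $X$. Suppose that $H$ has a cycle $C$.

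Let $v\in C$, so $v\notin X$. By minimality, the component of $H\setminus v$ that contains $C\setminus v$ misses a vertex of $X$. That vertex lies in a component $D_v$ of $H\setminus C$ whose only neighbor in $C$ is $v$. The components $D_v$ are distinct, so $|C|\le k$. By the girth assumption, $C$ is chordless and has length exactly $k$, so each $D_v$ contains exactly one vertex of $X$. Joining that vertex to $v$ by a path in $D_v\cup\{v\}$, for each $v$, gives a $k$-structure. $\square$

**Lemma 2.2.** *Suppose that $G$ has no covering tree. Let $x\in X$, and let $F$ be a tree of $G$ whose set of leaves is $X\setminus\{x\}$. Let $Q$ be a path of $G\setminus F$ from $x$ to a vertex $w$, such that $w$ has a neighbor in $F$ and no other vertex of $Q$ does.*

*Then $w$ has exactly two neighbors in $F$, and the interior of the path of $F$ between them is the set of all branch-vertices of $F$.*

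PROOF — By Lemma 2.1, the graph $H=G[F\cup Q]$ contains a $k$-structure $K$. The edges of $Q$ are bridges of $H$, and $H\setminus w$ is a forest. So the cycle of $K$ meets $Q$ exactly in $w$, and $Q$ is a leg of $K$, say $P_1$.

Now $K\setminus P_1$ is a connected subgraph of $F$ that contains all its leaves, so it equals $F$. Hence the neighbors of $w=s_1$ in $F$ are $s_2$ and $s_k$, and the branch-vertices of $F$ are $s_3,\dots,s_{k-1}$. $\square$

## 3. Rigid frames

Let $K$ be a frame and $P_i$ one of its legs. Delete from $G$ the vertices of $K\setminus P_i$ and all their neighbors. Let $A_i(K)$ be the component of the remaining graph that contains $x_i$, and put $S_i(K)=N(A_i(K))$. We omit $K$ when it is clear.

We have $P_i\setminus s_i\subseteq A_i$ and $s_i\in S_i$, so $(*)$ holds. Every $w\in S_i$ lies outside $K\setminus P_i$ and has a neighbor in it. For each such $w$, fix a path $Q_i(w)$ from $x_i$ to $w$ in $A_i\cup\{w\}$. With this path, the hypotheses on $F$ and $Q$ in Lemma 2.2 hold for every tree $F\subseteq K\setminus P_i$ that has leaf set $X\setminus\{x_i\}$ and contains a neighbor of $w$.

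We call $K$ **rigid** if, for every $i$, each vertex of $S_i$ has the same neighbors in $K\setminus P_i$ as $s_i$.

**Lemma 3.1.** *Suppose that $G$ has no covering tree and contains a $k$-structure $K$ that is not rigid. Then either $k=4$ and $G$ contains a cubic frame, or $k=6$ and $G$ contains a $K_4$-structure.*

PROOF — Take subscripts modulo $k$, and let $s'_i$ be the neighbor of $s_i$ in $P_i$. The branch-vertices of the tree $K\setminus P_i$ are $s_{i+2},\dots,s_{i-2}$. So Lemma 2.2 gives the following.

(1) *A vertex of $S_i$ has exactly two neighbors in $K\setminus P_i$, one in $\{s_{i+1},s'_{i+2}\}$ and the other in $\{s_{i-1},s'_{i-2}\}$.*

Since $K$ is not rigid, up to rotation and reflection there is a vertex $w\in S_1$ whose two neighbors in $K\setminus P_1$ are $s'_3$ and a different vertex $v\in\{s_k,s'_{k-1}\}$. Then $v\notin P_3$. So $w$ has a neighbor in $K\setminus P_3$ as well as the neighbor $s'_3\in A_3$, and therefore $w\in S_3$.

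Apply (1) with $i=3$. Since $v\notin\{s_2,s'_1\}$, we have $v\in\{s_4,s'_5\}$. Since $w$ is not adjacent to $s_2$, its other neighbor in $K\setminus P_3$ is $s'_1$. Thus $w$ lies outside $K$, its neighbors in $K$ are $s'_1$, $s'_3$ and $v$, and

$$v\in\{s_k,s'_{k-1}\}\cap\{s_4,s'_5\}.$$

So either $k=4$ and $v=s_4$, or $k=6$ and $v=s'_5$.

In the first case, $K\cup\{w\}$ is a cubic frame with hubs $t_1=s_3$, $t_2=w$, $t_3=s_1$, whose legs end at $s'_1,s_2,s'_3,s_4$. In the second, it is a $K_4$-structure with hubs $w,s_1,s_3,s_5$, whose legs end at $s'_1,s_2,s'_3,s_4,s'_5,s_6$. The shortened legs still have length at least one, because a vertex adjacent to both $s_i$ and $w$ is not a terminal. $\square$

**Lemma 3.2.** *If $G$ has no covering tree, then all its $K_4$-structures and cubic frames are rigid.*

PROOF — Let $K$ be such a frame and let $w\in S_i$. We cover $K\setminus P_i$ by two or three trees with leaf set $X\setminus\{x_i\}$. The vertex $w$ has a neighbor in at least one of them, and Lemma 2.2 applies to each tree in which it has a neighbor. Up to symmetry there are three cases.

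**Case 1:** $K$ is a $K_4$-structure and $i=ab$. Let $F=K\setminus(P_{ab}\cup\{c\})$ and $F'=K\setminus(P_{ab}\cup\{d\})$. By symmetry, assume that $w$ has a neighbor in $F$. The branch-vertices of $F$ are $s_{ad},d,s_{bd}$, so $w$ has two neighbors in $F$, one in $\{a\}\cup P_{ad}$ and one in $\{b\}\cup P_{bd}$. Both belong to $F'$, where in the same way the two neighbors of $w$ lie in $\{a\}\cup P_{ac}$ and $\{b\}\cup P_{bc}$. So the neighbors of $w$ in $F\cup F'$ are $a$ and $b$.

**Case 2:** $K$ is a cubic frame and $i=1$. Let $L=P_2\cup P_3\cup P_4$. The only branch-vertex of $F=L\cup\{t_1\}$ is $t_1$, and that of $F'=L\cup\{t_2,t_3\}$ is $s_4$. A neighbor of $w$ in $F$ would be one of $s_2,s_3,s_4$. This is impossible, since these vertices lie in $F'$ and are not adjacent to $s_4$. So $w$ has no neighbor in $F$, and its two neighbors in $F'$ are $t_2$ and $t_3$.

**Case 3:** $K$ is a cubic frame and $i=4$. For $j=1,2,3$, the only branch-vertex of $F_j=K\setminus(P_4\cup\{t_j\})$ is $s_j$. The vertex $w$ has two neighbors in some $F_j$, hence at least one in every $F_j$. So it has exactly two in every $F_j$, both adjacent to $s_j$. No vertex of a leg is adjacent to all of $s_1,s_2,s_3$, so these neighbors are hubs. Hence the neighbors of $w$ in $K\setminus P_4$ are $t_1,t_2,t_3$. $\square$

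## 4. From rigid frames to decompositions

### Graphs with no square

**Lemma 4.1.** *If $k\ge5$ and $G$ has no covering tree, then every rigid frame $K$ decomposes $G$.*

PROOF — The vertices of $S_i$ have two common neighbors, and $G$ has no cycle of length four. So $S_i=\{s_i\}$, and $s_i$ separates $x_i$ from $X\setminus\{x_i\}$. This settles the case of a $k$-structure.

For a $K_4$-structure we finish as in [5]. Suppose that $\{a,b\}$ does not separate $x_{ab}$ from the rest of $X$. The tree $F=K\setminus(P_{ab}\cup\{a,b\})$ has branch-vertices $c,s_{cd},d$. Take a shortest path in $G\setminus\{a,b\}$ from $x_{ab}$ to a vertex $w$ that has a neighbor in $F$. By Lemma 2.2, the neighbors of $w$ in $F$ are one of $s_{ac},s_{bc}$ and one of $s_{ad},s_{bd}$.

As $G$ has no cycle of length four, we may assume by symmetry that they are $s_{bc}$ and $s_{ad}$. In particular $w\notin K$. By the girth assumption, $w$ is adjacent to none of $a,b,s_{ab}$. It has no neighbor in $P_{ab}\setminus s_{ab}$ either, because $S_{ab}=\{s_{ab}\}$. So $(K\setminus\{b,c\})\cup\{w\}$ is a covering tree, a contradiction. $\square$

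### Square structure

Let $K$ be a rigid frame and let $w\in S_i$. Replacing the leg $P_i$ by $Q_i(w)$ gives a frame of the same type. We call it a *variant* of $K$.

**Lemma 4.2.** *Let $k=4$, and let $K$ be a rigid frame whose variants are all rigid. Then the four sets $A_i\cup S_i$ are pairwise disjoint, and each $S_i$ is stable. For $i\ne j$, the set $S_i$ is complete to $S_j$ if $s_is_j$ is an edge, and anticomplete to $S_j$ otherwise.*

*In particular, if $K$ is a $4$-structure, then $G$ is a square structure.*

PROOF — Each $S_i$ is stable because its vertices have a common neighbor and $G$ has no triangle.

Let $i\ne j$ and $w\in S_i$, and let $K'$ be the variant with leg $Q_i(w)$. Choose a neighbor $z$ of $s_j$ in $K\setminus(P_i\cup P_j)$. The connected set $A_j(K)$ avoids $N(z)$, and by rigidity all its neighbors lie in $N(z)$. So $A_j(K)$ is the component of $G\setminus N(z)$ that contains $x_j$. The same argument applies to $K'$. Hence

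$$A_j(K')=A_j(K)\quad\text{and}\quad S_j(K')=S_j(K).$$

Since $w\in K'\setminus P_j$, it follows that $w\notin A_j\cup S_j$. By rigidity of $K'$, a vertex of $S_j$ is adjacent to $w$ exactly when $s_j$ is. By rigidity of $K$, this happens exactly when $s_is_j$ is an edge.

We have shown that $S_i$ is disjoint from $A_j\cup S_j$ whenever $i\ne j$. So the connected set $A_i$ avoids $N(A_j)$. As it contains $x_i\notin A_j$, it avoids $A_j$ too. For the last assertion, put $R=V(G)\setminus(A\cup S)$. $\square$

### Cubic structure

**Lemma 4.3.** *Suppose that $G$ has no covering tree and contains a rigid cubic frame whose variants are all rigid. Then $G$ is a cubic structure.*

PROOF — By Lemma 4.2, the sets $A_i\cup S_i$ are disjoint and $S$ is stable. Put $U=V(G)\setminus(A\cup S)$.

(1) *If $Z\subseteq U$ and $u_i\in S_i$ for $i=1,\dots,4$, then $Z\cup\{u_1,u_2,u_3,u_4\}$ is not a tree. In particular, no vertex of $U$ has neighbors in all four sets $S_i$.*

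Otherwise, adding the paths $Q_i(u_i)$ would give a covering tree. This proves (1).

Let $T_i$ be the set of vertices of $U$ that are complete to $S\setminus S_i$. By (1), $T_i$ is anticomplete to $S_i$, so the sets $T_i$ are disjoint. Any two vertices of $T$ have a common neighbor, so $T$ is stable. By rigidity, $t_i\in T_i$ for $i=1,2,3$, so at most one $T_i$ is empty. We make no further use of the hubs, and from here on the four indices play the same role.

(2) *No component of $U\setminus T$ has both a neighbor in $S_i$ and a neighbor in $(S\setminus S_i)\cup T_i$.*

Suppose otherwise. Over all $i$, choose a shortest path $Q$ in $U\setminus T$ from a vertex $q$ with a neighbor $u_i\in S_i$ to a vertex $q'$ with a neighbor in $(S\setminus S_i)\cup T_i$. In $Q$, only $q$ has neighbors in $S_i$, and only $q'$ has neighbors in $(S\setminus S_i)\cup T_i$.

If $q'$ has a neighbor $t\in T_i$, then it has none in $S\setminus S_i$, since $G$ has no triangle. Then $Z=Q\cup\{t\}$ contradicts (1), whichever $u_j\in S_j$ we choose for $j\neq i$. So, for every such shortest path, $Q$ is anticomplete to $T_i$ and $q'$ has a neighbor in $S\setminus S_i$.

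If $q\ne q'$, then by minimality $q'$ has neighbors in only one of the sets $S_j$. If $q=q'$, then by (1) it has neighbors in two or three of them. When there are three, it also has a non-neighbor in one of those three, because $q\notin T$. So in all cases, after renumbering, we can choose vertices $u_j\in S_j$ such that $u_1Qu_2$ is a path and $u_3,u_4$ have no neighbor in $Q$.

The conclusion that $Q$ is anticomplete to $T_i$ now holds for $i=1$ and, by reversing $Q$, for $i=2$. Choose $t\in T_1\cup T_2$, which is not empty. Then $t$ is adjacent to $u_3$, $u_4$ and exactly one of $u_1,u_2$. So $Z=Q\cup\{t\}$ contradicts (1). This proves (2).

Let $B_i$ be the union of the components of $U\setminus T$ that have a neighbor in $S_i$, and let $R$ be the union of the components with no neighbor in $S$. By (2), the sets $B_i$ are disjoint and $N(B_i)\subseteq S_i\cup(T\setminus T_i)$. Finally, $N(R)\subseteq T$. $\square$

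## 5. The main theorem

**Theorem 5.1** (Derhy, Picouleau and Trotignon [3]; Liu and Trotignon [5]). *Let $k\ge4$, let $G$ be a connected graph of girth at least $k$, and let $X$ be a set of $k$ terminals of $G$. Exactly one of the following holds:*

1. *$k\ge5$ and some $k$-structure decomposes $G$;*
2. *$k=4$ and $G$ is a square structure or a cubic structure;*
3. *$k=6$ and some $K_4$-structure decomposes $G$;*
4. *$G$ has a covering tree.*

*Moreover, the tree or the structure can be found in time $O(nm)$.*

In [6], the first outcome is also listed for $k=4$. It is then a special case of the second: take $S_i=\{s_i\}$, and let $A_i$ be the component of $G\setminus s_i$ that contains $x_i$. We restrict it to $k\ge5$ only to make the outcomes exclusive.

PROOF — **At least one outcome holds.** Suppose that $G$ has no covering tree. If $G$ contains a cubic frame or a $K_4$-structure, let $K$ be one. Otherwise, let $K$ be a $k$-structure, which exists by Lemma 2.1. By Lemma 3.2 in the first case and Lemma 3.1 in the second, all frames of the same type as $K$ are rigid. If $k\ge5$, Lemma 4.1 gives outcome 1 or 3. If $k=4$, Lemma 4.2 or 4.3 gives outcome 2.

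**At most one outcome holds.** Let $H$ be a connected subgraph that contains $X$. As in [3, 5], each of the first three outcomes forces a cycle in $H$.

- In outcome 1, $H$ contains the cycle $s_1\dots s_ks_1$.
- In outcome 3, $H$ contains all six vertices $s_i$ and meets every pair of hubs. So it contains three hubs, and hence a cycle of length six.
- In outcome 2, $H$ meets every $S_i$. In a square structure this gives a cycle of length four. In a cubic structure, $N(A_i\cup S_i\cup B_i)\subseteq T\setminus T_i$, so $H$ meets $T\setminus T_i$ for every $i$. Hence $H$ meets two of the sets $T_i$, which again gives a cycle of length four.

It remains to compare outcomes 1 and 3. If $K$ is a $K_4$-structure, then $K\setminus a$, $K\setminus b$, $K\setminus c$ and $K\setminus d$ are connected and contain $X$. No cycle lies in all four, so outcome 1 fails.

**The algorithm.** The conclusion of Lemma 2.2 can be checked in linear time. If it fails for some $F$ and $Q$, its proof shows that $G[F\cup Q]$ contains no $k$-structure, so Lemma 2.1 finds a covering tree there in time $O(nm)$. We treat every use of Lemma 2.2 in this way, and stop as soon as we have a covering tree.

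*Step 1.* Apply Lemma 2.1 to $G$. Unless we stop, this gives a $k$-structure $K$.

*Step 2.* Test whether $K$ is rigid. This takes one graph search per leg, so time $O(km)$. If $k=4$ and $K$ is rigid, also test its variants, of which there are at most $4n$.

If a tested frame is not rigid, follow the proof of Lemma 3.1 or 3.2 for the offending vertex $w$. These proofs rely on the absence of a covering tree only through at most three uses of Lemma 2.2. So either we stop, or the frame was a $k$-structure and we obtain a cubic frame or a $K_4$-structure. In the latter case, repeat Step 2 with the new frame as $K$. This happens at most once.

*Step 3.* All tests have now succeeded. If $K$ is a $k$-structure, output $K$ when $k\geq5$, and the partition of Lemma 4.2 when $k=4$.

If $K$ is a $K_4$-structure, test the six pairs of hubs. Either $K$ decomposes $G$, or the proof of Lemma 4.1 gives a covering tree.

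If $K$ is a cubic frame, follow the proof of Lemma 4.3. Look for a vertex of $U$ with neighbors in all four sets $S_i$. If there is none, compute the sets $T_i$ and look for the path $Q$ of (2), with one breadth-first search for each $i$. If the vertex or the path exists, the proof exhibits a covering tree. Otherwise it gives the partition.

Since $k\le n$, each step takes time $O(nm)$. $\square$
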